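\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newcommand{\NN}{\mathbb N}
\newcommand{\CC}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Frac}{Frac}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Linear spaces, polymatroids and integral posets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $K$ be an infinite field and let $V=V_1,\dots,V_m$ be non-zero spaces of linear forms in a polynomial ring $R$ in $n$ variables over $K$. Conca \cite{C} studied the $K$-algebra $A(V)$ generated by the product $V_1\cdots V_m$. He proved \cite[Theorem 5.7]{C} that, for generic spaces of dimensions $d_1,\dots,d_m$, it is a homogeneous algebra with straightening laws (ASL) on the poset
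$$H_n(d)=\{a\in\NN^m : a_i<d_i \text{ for all } i,\ a_1+\dots+a_m<n\}.$$
(Our indices start at $0$.) We remove the genericity assumption, and we investigate which poset ideals of $\NN^m$ can take the place of $H_n(d)$.

\subsection*{Polymatroids}
Poset ideals of $\NN^m$ are always finite and non-empty. For $a\in\NN^m$ and $S\subseteq[m]=\{1,\dots,m\}$ put $a(S)=\sum_{i\in S}a_i$ and $|a|=a([m])$. Let $e_i$ be the standard basis vectors and $e_S=\sum_{i\in S}e_i$. The rank of a poset ideal $P$ is the maximum of $|a|$ on $P$. We write $P_{\le u}=\{a\in P:a\le u\}$, and similarly $P_{\ge u}$.

A poset ideal $P$ is a (discrete) \emph{polymatroid} if, for every $u\in\NN^m$, the number $|a|$ is the same for all maximal elements $a$ of $P_{\le u}$. In that case $P$ is defined by the inequalities $a(S)\le\rk S$, where $\rk S=\max_{a\in P}a(S)$; see \cite{Ed,HH}. The polymatroids contained in $\{0,1\}^m$ are the matroids, given by their independent sets \cite{O}.

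Let $U_1,\dots,U_m$ be subspaces spanning an $r$-dimensional $K$-vector space, and put $U_S=\sum_{i\in S}U_i$. The polymatroid
$$P'=\{a\in\NN^m: a(S)\le\dim U_S \text{ for all } S\}$$
is said to be \emph{representable} over $K$. A set $C$ of $r$ indices is a \emph{circuit-hyperplane} if the $U_i$ with $i\in C$ are one-dimensional and minimally dependent, and the hyperplane $U_C$ contains no non-zero $U_j$ with $j\notin C$. For any set $\cC$ of circuit-hyperplanes, possibly empty, we call the poset ideal $P'\cup\{e_C:C\in\cC\}$ a \emph{relaxation} of $P'$. For matroids this is the usual notion.

\subsection*{ASL and integral posets}
All ASL in this paper are homogeneous. A poset is \emph{integral} over $K$ if it supports an ASL domain over $K$. Distributive lattices are integral by Hibi \cite{H}, while modular lattices need not be \cite{HS}. Eisenbud \cite{Ei} conjectured that ASL domains on wonderful posets are normal with rational singularities. Hibi and Watanabe \cite{HW} found non-normal examples; see \cite{HQ} for the failure of the Cohen-Macaulay property among graded ASL domains. Put $V_S=\sum_{i\in S}V_i$ and
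$$P(V)=\{a\in\NN^m : a(S)<\dim V_S \text{ for all } S\ne\emptyset\}.$$
For generic $V$ this is $H_n(d)$. We prove:

\begin{theorem}\label{main}
\begin{itemize}
\item[(1)] For every $V$, the algebra $A(V)$ is an ASL on $P(V)$.
\item[(2)] Let $A$ be any ASL domain on a poset ideal $P$ of $\NN^m$. Then $P$ is a polymatroid. The ring $A$ is normal and Cohen-Macaulay, its field of fractions is purely transcendental over $K$, and in characteristic $0$ it has rational singularities.
\item[(3)] Every relaxation of a polymatroid representable over $K$ is integral over $K$.
\item[(4)] A poset ideal of rank at most $3$ is integral over $K$ if and only if it is such a relaxation.
\end{itemize}
\end{theorem}

For poset ideals of $\NN^m$ we thus have
$$\text{representable polymatroid}\ \Longrightarrow\ \text{integral}\ \Longrightarrow\ \text{polymatroid},$$
and neither implication can be reversed. The V\'amos and non-Pappus matroids are integral over every infinite field, and over $\CC$ almost all integral matroids are representable over no field (\ref{count}). The Fano matroid is integral only in characteristic $2$. The criterion in (4) also holds for a class of matroids of arbitrary rank (\ref{loose}), but it fails in general in rank $4$. We do not have a criterion covering all poset ideals of rank at least $4$.

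\subsection*{Earlier work}
Conca's conjecture on initial ideals of $2$-minors follows from work of Cartwright and Sturmfels \cite{CS} and of Conca, De Negri and Gorla \cite{CDG}. Hence $A(V)$ is known to be Koszul for all $V$. Conca and Tsakiris \cite{CT} found a basis of $V_1\cdots V_m$ indexed by $P(V)$. Part (1) is a short consequence of their results, and the main work lies in (2)--(4).

The algebras $A(V)$ are coordinate rings of multiplicity-free subvarieties of products of projective spaces. Such varieties are normal and Cohen-Macaulay \cite{Br} and have rational singularities \cite{BF,L}. In characteristic $0$ their polymatroids are exactly the representable ones \cite{CLZ}. By (3), ASL domains on poset ideals form a larger class. Our induction by restriction and generic fibres is analogous to the one used for multiplicity-free varieties, for instance in \cite{L}. The use of differentials to produce linear representations goes back to Ingleton \cite{I}.

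\section{The ASL structure of $A(V)$}

\begin{definition}
Let $P$ be a poset ideal of $\NN^m$, and let $A$ be a standard graded algebra over a field, generated by elements $x_a\in A_1$ with $a\in P$. A product of the $x_a$ is \emph{standard} if its indices are pairwise comparable. One says that $A$ is an ASL on $P$ if:
\begin{itemize}
\item[(ASL1)] the standard monomials are linearly independent;
\item[(ASL2)] every $x_ax_b$ is a linear combination of products $x_cx_d$ with $c\le d$ and $c\le a\wedge b$.
\end{itemize}
\end{definition}

The definition applies also to $P_{\ge a}$, which is a translate of a poset ideal. We use the following facts freely; see \cite[Chapters 4, 5]{BV} and \cite[Section 5]{C}. The standard monomials form a basis of $A$. If $Q\subseteq P$ is a poset ideal, then $(x_a:a\in Q)$ is spanned by the standard monomials whose smallest index lies in $Q$. In particular, for $a\in P$ the ring $A/(x_b:b\not\ge a)$ is an ASL on $P_{\ge a}$, and $x_a$ is a non-zero divisor on it. The relations (ASL2) are a Gr\"obner basis for every revlex linear extension of $P$, and the initial ideal is the Stanley-Reisner ideal of the order complex of $P$.

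\begin{lemma}\label{crit}
Condition {\rm(ASL2)} holds as soon as $x_ax_b\in(x_c:c\le a\wedge b)$ for all $a,b\in P$.
\end{lemma}

\begin{proof}
Write $x_ax_b$ as a combination of products $x_cx_d$ with $c\le a\wedge b$. If $c$ and $d$ are comparable, the product has the required form. Otherwise $c\wedge d<a\wedge b$, and we use induction on $|a\wedge b|$.
\end{proof}

Let $d_i=\dim V_i$ and let $f_{i0},\dots,f_{i,d_i-1}$ be a basis of $V_i$. For $a\le d$ let $W_a$ be the span of the $f_{ij}$ with $j<a_i$. We choose the bases general, in the sense that every $W_a$ has the largest possible dimension. The spaces $V_i$ themselves are arbitrary. If $a_i<d_i$ for all $i$, put $f_a=f_{1a_1}\cdots f_{ma_m}$. We need \cite[Corollaries 1.6 and 2.2]{CT}:

\begin{proposition}[Conca--Tsakiris]\label{CT}
\begin{itemize}
\item[(1)] One has $\dim W_a=|a|$ if and only if $a(S)\le\dim V_S$ for all $S$.
\item[(2)] Every $f_a$ is a linear combination of the $f_b$ with $b\in P(V)$ and $b\le a$.
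\end{itemize}
\end{proposition}

\begin{theorem}\label{AV}
For every $V$, the algebra $A(V)$ is an ASL on $P(V)$ with generators $x_a=f_a$. In particular it is defined by a Gr\"obner basis of quadrics with square-free initial terms.
\end{theorem}

\begin{proof}
Put $P=P(V)$. By \ref{CT}(2) the $f_a$ with $a\in P$ generate $A(V)$. We have $f_af_b=f_{a\wedge b}f_{a\vee b}$ and $f_{a\vee b}\in A(V)$, so \ref{crit} gives (ASL2).

We show by induction on $k$ that, for every $a\in P$, the standard monomials of degree $k$ on $P_{\ge a}$ are linearly independent modulo the prime ideal $(W_a)$ of $R$. The case $a=0$ is (ASL1), and the case $k=0$ is trivial. Take a non-trivial relation with $k>0$, and let $b$ be maximal among the smallest indices of its terms. If $c\not\ge b$, then $f_c\in(W_b)$. As $W_a\subseteq W_b$, we get $f_bG\in(W_b)$, where $G$ is a non-trivial combination of standard monomials of degree $k-1$ on $P_{\ge b}$. By \ref{CT}(1), applied to $b+e_i$, we have $f_{ib_i}\notin W_b$ for every $i$. Hence $G\in(W_b)$, against the induction hypothesis.
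\end{proof}

\begin{corollary}\label{rep}
Every polymatroid representable over $K$ is of the form $P(V)$, and so is integral over $K$.
\end{corollary}

\begin{proof}
Given a representation $U_1,\dots,U_m$, take a new variable $t$ and put $V_i=U_i\oplus Kt$.
\end{proof}

\section{Integral poset ideals are polymatroids}

In this section and the next, $K$ may be any field. Let $A$ be an ASL on a poset ideal $P$ of $\NN^m$, and put
$$J_{ik}=(x_a : a_i\le k).$$
Condition (ASL2) bounds the smaller index of each term. The key fact is that the larger index is then bounded too.

\begin{lemma}\label{key}
Every term $x_cx_d$ in the standard expression of $x_ax_b$ satisfies $d\le a\vee b$.
\end{lemma}

\begin{proof}
Suppose that, for some $i$, there are terms with $d_i>k=\max(a_i,b_i)$. Among these choose one with $c$ maximal. Passing to the quotient ASL on $P_{\ge c}$ and translating, we may assume that $c=0$. All the terms with $d_i>k$ are now multiples of $x_0$. With $J=J_{ik}$ we obtain
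$$x_0\ell\in J^2,$$
where $\ell$ is a non-zero combination of the $x_d$ with $d_i>k$. In particular $\ell\notin J$.

Put $y_j=x_{je_i}$ for $0\le j\le k+1$, and $y=y_{k+1}$. If $p\in P$ and $p_i\le j\le k$, then $yx_p\in(y_0,\dots,y_j)$ by (ASL2). Hence $J_{ij}A_y=(y_0,\dots,y_j)A_y$ for $j\le k$. Moreover $y_0$ is a non-zero divisor, and $y_{j+1}$ is a non-zero divisor modulo $J_{ij}$. So $y_0,\dots,y_k$ is a regular sequence generating $JA_y$, and its classes form a basis of $JA_y/J^2A_y$ over $A_y/JA_y$. As $x_0=y_0$, it follows that $\ell\in JA_y$. Since $y$ is a non-zero divisor modulo $J$, we get $\ell\in J$, a contradiction.
\end{proof}

\begin{corollary}\label{restr}
For every $u\in\NN^m$, the subalgebra $K[x_a:a\in P_{\le u}]$ is an ASL on $P_{\le u}$.
\end{corollary}

From now on $A$ is a domain. The quotient ASL on $P_{\ge e_i}$ need not be a domain, so we replace it by a generic fibre.

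\begin{lemma}\label{contr}
Let $e_i\in P$ and $z=x_{e_i}/x_0$. Then $z$ is transcendental over $K$, and the subring $K(z)A$ of $\Frac A$ is an ASL over $K(z)$ on $P_{\ge e_i}$, with generators $x_a$ for $a\ge e_i$.
\end{lemma}

\begin{proof}
The monomials in $x_0$ and $x_{e_i}$ are standard, so $z$ is transcendental. Let $s$ be a variable and $B=A\otimes_KK(s)$. If $a_i=0$, then by (ASL2) and \ref{key} the element $zx_a$ is a linear combination of the $x_d$ with $d\le a+e_i$. We may therefore define elements of $B_1$ by
$$x'_a=(1-sz)x_a \ \text{ if } a_i=0,\qquad x'_a=x_a\ \text{ if } a_i>0.$$
The standard monomials in the $x'_a$ form a basis of $B$, because in each degree the transition matrix is the identity at $s=0$.

Let $J'_{jk}$ be the ideal of $B$ generated by the $x'_a$ with $a_j\le k$. Then $J'_{i0}=(1-sz)J_{i0}B$, while $J'_{jk}\subseteq J_{jk}B$ for $(j,k)\ne(i,0)$. In both cases the Hilbert function of $J'_{jk}$ is at most that of $J_{jk}B$. Counting dimensions, we see that $J'_{jk}$ is spanned by the standard monomials in the $x'_a$ whose smallest index $c$ has $c_j\le k$. Since $x'_ax'_b\in J'_{jk}$ for every $j$ and $k=\min(a_j,b_j)$, the $x'_a$ satisfy (ASL2). Hence $B/J'_{i0}$ is an ASL over $K(s)$ on $P_{\ge e_i}$, with generators $x_a$.

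Consider the surjection $B\to K(z)A$ sending $s$ to $1/z$. After inverting $x_0$, both its kernel and $J'_{i0}$ become the ideal $(1-sz)$. Modulo $J'_{i0}$ the element $x_0$ equals $sx_{e_i}$, so it is a non-zero divisor. Thus the kernel is $J'_{i0}$.
\end{proof}

For $u\in\NN^m$ put $K_u=K(x_a/x_0:a\in P_{\le u})$.

\begin{theorem}\label{chain}
Let $A$ be an ASL domain on a poset ideal $P$.
\begin{itemize}
\item[(1)] If $0=a^0<a^1<\dots<a^k$ is a maximal chain of $P_{\le u}$, then $x_{a^1}/x_0,\dots,x_{a^k}/x_0$ are algebraically independent over $K$ and generate $K_u$.
\item[(2)] For $a\in P$, the ring $K_aA$ is an ASL over $K_a$ on $P_{\ge a}$, with generators $x_b$ for $b\ge a$.
\item[(3)] $P$ is a polymatroid.
\end{itemize}
\end{theorem}

\begin{proof}
For (1) we may assume $P=P_{\le u}$, by \ref{restr}. Apply \ref{contr} repeatedly along the chain. We find that the ratios $x_{a^j}/x_{a^{j-1}}$ are algebraically independent and generate a field $L$ such that $LA$ is an ASL over $L$ on $P_{\ge a^k}=\{a^k\}$. So every $x_b$ lies in $Lx_{a^k}$, and $L=K_u$.

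For (2), apply \ref{contr} to $A$ along a maximal chain of $P_{\le a}$, and use (1) to identify the field. Finally, by (1), for every maximal element $a$ of $P_{\le u}$ the number $|a|$ is the transcendence degree of $K_u$. This proves (3).
\end{proof}

\section{Normality}

We now complete the proof of \ref{main}(2).

\begin{lemma}\label{CM}
Every ASL on a polymatroid $P$ is Cohen-Macaulay.
\end{lemma}

\begin{proof}
It suffices to show that the order complex of $P$ is Cohen-Macaulay. We use standard facts of poset topology \cite{Bj}. The poset $P$ is pure and has a least element, and its closed intervals are distributive lattices. By Reisner's criterion it remains to check that each $P_{\ge a}\setminus\{a\}$ has reduced homology only in top dimension. As $P_{\ge a}$ is a translate of a polymatroid, we may take $a=0$.

The order-preserving retraction $b\mapsto b\wedge e_{[m]}$ shows that $P\setminus\{0\}$ is homotopy equivalent to the matroid complex $M=P\cap\{0,1\}^m$. If $M$ and $P$ have the same rank we are done, since matroid complexes are Cohen-Macaulay. Otherwise take a base $b$ of $M$. There is an $i$ with $b+e_i\in P$, and necessarily $b_i=1$. Suppose $b'$ is a base of $M$ with $b'_i=0$. Then $b'$ is not maximal in $P_{\le u}$ for $u=e_{[m]}+e_i$, since $|b+e_i|>|b'|$. But every $b'+e_j\in P_{\le u}$ lies in $M$, a contradiction. So $i$ belongs to all bases, and $M$ is a cone.
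\end{proof}

\begin{theorem}\label{normal}
An ASL domain $A$ on a poset ideal of $\NN^m$ is normal and Cohen-Macaulay, and $\Frac A$ is purely transcendental over $K$. In characteristic $0$, it has rational singularities.
\end{theorem}

\begin{proof}
By \ref{chain}(3) and \ref{CM}, the ring $A$ is Cohen-Macaulay. By \ref{chain}(1), each maximal chain generates a polynomial subring $T$ with $\Frac T=\Frac A$. As a graded vector space, $A$ is the sum of these finitely many subrings.

Let $\pp$ be any prime of $A$. The image in $A/\pp$ of the elements of degree at most $k$ has dimension growing like $k^{\dim A/\pp}$. Hence for one of the subrings $T$, with $\qq=\pp\cap T$, we have $\dim T/\qq=\dim A/\pp$. So $A_\pp$ dominates the regular local ring $T_\qq$, the two rings have the same dimension and field of fractions, and the extension of residue fields is algebraic. If $\pp$ has height one, then $T_\qq$ is a discrete valuation ring, and so $A_\pp=T_\qq$. By Serre's criterion $A$ is normal.

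Assume now that the characteristic is $0$, and suppose that $\pp$ is minimal among the primes at which $A$ does not have rational singularities. Embed $\operatorname{Spec}(A\otimes_TT_\qq)$ as an open subset of a normal scheme $Y$ with a projective birational morphism $f:Y\to\operatorname{Spec}T_\qq$. The point $y$ given by $\pp$ is closed in $Y$, because the residue extension is algebraic. Let $\pi:Z\to Y$ be a projective resolution and $\mathcal Q=\omega_Y/\pi_*\omega_Z$. By Kempf's criterion \cite[5.10]{KM}, a Cohen-Macaulay point of $Y$ is a rational singularity exactly when $\mathcal Q$ vanishes there. So $y$ is an isolated point of the support of $\mathcal Q$, and $f_*\mathcal Q\ne0$.

On the other hand, the inclusions $f_*\pi_*\omega_Z\subseteq f_*\omega_Y\subseteq\omega_{T_\qq}$ are equalities, since $T_\qq$ is regular. Also $R^1f_*(\pi_*\omega_Z)\subseteq R^1(f\pi)_*\omega_Z=0$, by Grauert--Riemenschneider vanishing \cite[2.68]{KM}. Hence $f_*\mathcal Q=0$, a contradiction.
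\end{proof}

\section{Relaxations}

The field $K$ is again infinite. We enlarge $A(V)$ by one generator for each relaxed circuit-hyperplane.

\begin{theorem}\label{relax}
Every relaxation $P=P'\cup\{e_C:C\in\cC\}$ of a polymatroid $P'$ representable over $K$ is integral over $K$.
\end{theorem}

\begin{proof}
Let $U_1,\dots,U_m$ represent $P'$, and let $r=\dim U_{[m]}$. We may assume that all $U_i$ are non-zero. Put $R=\Sym(U_{[m]})[t]$ and $V_i=U_i\oplus Kt$, so that $P'=P(V)$. Choose general bases of the $V_i$. The spaces $W_a$ do not depend on the last vector of each basis, and we take it to be $t$. Write $\ell_i=f_{i0}$. If $\dim U_i=1$, the basis of $V_i$ is thus $\ell_i,t$.

Let $C\in\cC$. The space $V_C$ is a hyperplane of $R_1$. By \ref{CT}(1), applied to $e_C+e_j$, the $\ell_i$ with $i\in C$ are a basis of $V_C$, and $\ell_j\notin V_C$ for $j\notin C$. Choose $w_C\in R_1\setminus V_C$ and put
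$$g_C=w_C\,t^{r-1}\prod_{j\notin C}\ell_j.$$
Another choice of $w_C$ multiplies $g_C$ by a non-zero scalar and adds a combination of the $f_{e_C-e_i}$ with $i\in C$. Let $A\subseteq R$ be generated by $x_a=f_a$ for $a\in P'$ and $x_{e_C}=g_C$ for $C\in\cC$. These are all forms of degree $m$. We show that the domain $A$ is an ASL on $P$.

We first claim that
\begin{equation}\label{incl}
R_1\,t^{r-1}\prod_{j\notin C}V_j\subseteq A_1 .
\end{equation}
Put $\Pi=\prod_{i\in C}V_i$. Clearly $t^{r-1}V_C\subseteq\Pi$. Each $V_i$ with $i\in C$ lies in the sum of the others, so $V_C^2$ is spanned by the $V_iV_k$ with $i\ne k$ in $C$. Therefore $t^{r-2}V_C^2\subseteq\Pi$. For $j\notin C$ we have $R_1=V_C+V_j$, and hence
$$R_1\,t^{r-1}(V_j\cap V_C)\subseteq t\cdot t^{r-2}V_C^2+V_j\,t^{r-1}V_C\subseteq V_j\Pi.$$
Since $V_j=K\ell_j\oplus(V_j\cap V_C)$, the left side of \eqref{incl} is contained in $Kg_C+V_1\cdots V_m$. This proves the claim.

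Next we check the hypothesis of \ref{crit}. For two elements of $P'$ it holds by \ref{AV}. For $b\in P'$ we have, by \eqref{incl},
$$g_Cf_b=f_{b\wedge e_C}\cdot w_C\,t^{r-1}\prod_{j\notin C}f_{jb_j}\in f_{b\wedge e_C}A_1.$$
Let $C\ne D$ be in $\cC$, and put $c=e_{C\cap D}$. By the cases already treated, whether $g_Cg_D$ lies in $(x_a:a\le c)$ does not depend on the choices of $w_C$ and $w_D$. Take $w_C=\ell_k$ and $w_D=\ell_h$, with $k\in D\setminus C$ and $h\in C\setminus D$. Then
$$g_Cg_D=f_c\cdot\ell_k\ell_h\,t^{|C\cup D|-2}\prod_{j\notin C\cup D}\ell_j\in f_c\,V_1\cdots V_m .$$
So (ASL2) holds.

For (ASL1), take a linear relation among standard monomials of degree $k$. Suppose that some $g_C$ occurs, and let $s\ge1$ be its largest exponent. Consider degrees in $w_C$ in the ring $R=\Sym(V_C)[w_C]$. The generator $g_C$ has degree $m-r+1$. Every $f_a$ has degree at most $m-r$, and for $D\ne C$ the degree of $g_D$ is at most $1+m-|C\cup D|\le m-r$.

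The terms containing $g_C^s$ add up to $g_C^sG$, where $G$ is a non-trivial combination of standard monomials in the $f_a$ with $a<e_C$. By \ref{AV} we have $G\ne0$. Moreover $G$ is the product of $\prod_{j\notin C}\ell_j^{k-s}$ and an element of $\Sym(V_C)$. So $g_C^sG$ has degree $k(m-r)+s$, which exceeds the degree of every other term. This is impossible. Hence no $g_C$ occurs, and the relation is trivial by \ref{AV}.
\end{proof}

\begin{example}
Take four general concurrent lines in $\mathbb P^3$ and two general points on each. The matroid of these eight points has six circuit-hyperplanes, and relaxing one of them gives the V\'amos matroid. Likewise the non-Pappus matroid is a relaxation of the Pappus matroid. Neither is representable over any field \cite{O}, and both are integral over every infinite field.
\end{example}

For $m\ge12$, at most $2^{m^3/4}$ matroids on $[m]$ are representable over some field \cite{N}. In contrast:

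\begin{corollary}\label{count}
The number $N(m)$ of poset ideals of $\{0,1\}^m$ which are integral over $\CC$ satisfies
$$\log_2\log_2N(m)=m-\tfrac32\log_2m+O(1).$$
\end{corollary}

\begin{proof}
The number of all matroids on $[m]$ satisfies this estimate \cite{BPP}, so the upper bound follows from \ref{chain}(3). For the lower bound we realize the set systems of Graham and Sloane \cite{GS}. Let $m\ge4$ and $r=\lfloor m/2\rfloor$. Consider the vectors $(\zeta^r+c,\zeta,\dots,\zeta^{r-1})\in\CC^r$, where $\zeta^m=1$. Any $r-1$ of them are independent, and no $r+1$ lie in a hyperplane. A set of $r$ of them is dependent exactly when the product of the corresponding $\zeta$ is $(-1)^rc$. Such products take at most $m$ values. So for a suitable $c$ there are at least $\binom mr/m$ circuit-hyperplanes, and \ref{relax} gives $\log_2N(m)\ge\binom mr/m$.
\end{proof}

\section{The converse}

Let $A$ be an ASL domain on a poset ideal $P$ of rank $r$, which is then a polymatroid. Discarding coordinates, we assume that all $e_i$ lie in $P$. Let $F=K(x_a/x_0:a\in P)$, and let $\Omega$ be the $F$-vector space of K\"ahler differentials of $F$ over $K$. Denote by $\Omega_u$ the subspace spanned by the differentials of the elements of $K_u$. These subspaces increase with $u$. A maximal chain of $P_{\le u}$ extends to one of $P$, so \ref{chain}(1) gives
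$$\dim\Omega_u=\max\{|a|:a\in P_{\le u}\}.$$
In particular $u\in P$ if and only if $\dim\Omega_u=|u|$. For $S\subseteq[m]$ put $\Omega_S=\Omega_{re_S}$, and put $U_i=\Omega_{\{i\}}$. Then
$$U_S\subseteq\Omega_S\qquad\text{and}\qquad\dim\Omega_S=\rk S.$$
The field $F$ is purely transcendental over the infinite field $K$. Hence finitely many subspaces of $\Omega$ can be specialized to subspaces of $K^r$ without changing the dimensions of their sums. It therefore suffices to construct representations over $F$.

We first identify the posets that arise from \ref{AV}.

\begin{proposition}
For a poset ideal $P$ the following are equivalent:
\begin{itemize}
\item[(a)] $P$ is a polymatroid representable over $K$;
\item[(b)] $P=P(V)$ for some $V$;
\item[(c)] $P$ supports an ASL domain over $K$ in which $x_ax_b=x_{a\wedge b}x_{a\vee b}$ whenever $a\vee b\in P$.
\end{itemize}
\end{proposition}

\begin{proof}
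By \ref{rep} and \ref{AV} we only need to show that (c) implies (a). The relations give $x_a/x_0=\prod_i(x_{a_ie_i}/x_0)$. So $\Omega_S=U_S$ for all $S$, and the $U_i$ represent $P$.
\end{proof}

In general $U_S$ can be smaller than $\Omega_S$. The next lemma limits how this can happen.

\begin{lemma}\label{three}
Let $a\in P$, and let $i,j,k$ be distinct indices with $\Omega_{a+e_i}=\Omega_{a+e_j}=\Omega_{a+e_k}$. Then $a+e_i+e_j\notin P$.
\end{lemma}

\begin{proof}
Suppose that $b=a+e_i+e_j\in P$. The three spaces then have dimension $|a|+1$, so $a+e_k\in P$. We work in the ASL $A'=K_aA$ of \ref{chain}(2). For $h=i,j,k$ put $z_h=x_{a+e_h}/x_a$, so that $K_{a+e_h}=K_a(z_h)$. By \ref{key},
$$z_iz_k=\lambda\,x_{a+e_i+e_k}/x_a+\alpha z_i+\beta z_k+\gamma$$
with coefficients in $K_a$, where the first term is absent if $a+e_i+e_k\notin P$. If that term were non-zero, then $\Omega_{a+e_i}+\Omega_{a+e_k}$ would equal $\Omega_{a+e_i+e_k}$ and have dimension $|a|+2$. So it vanishes. The same holds with $j$ in place of $i$, and we obtain
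$$(z_k-\alpha)(z_i-\beta)=\delta,\qquad (z_k-\alpha')(z_j-\beta')=\delta'$$
with coefficients in $K_a$ and $\delta\delta'\ne0$. Here $\alpha\ne\alpha'$, because $1,z_i,z_j$ are linearly independent over $K_a$.

Since $b\wedge(a+e_k)=a$, the elements $\ell=(z_k-\alpha)x_b$ and $\ell'=(z_k-\alpha')x_b$ lie in $A'_1$. We have
$$\ell\,(x_{a+e_i}-\beta x_a)=\delta x_ax_b.$$
Thus $\ell x_{a+e_i}$ lies in the ideal $(x_c:c\ge a,\ c_i=a_i)$ of $A'$, and hence so does $\ell$. In particular the basis element $x_b$ does not occur in $\ell$. Likewise it does not occur in $\ell'$. But $\ell-\ell'=(\alpha'-\alpha)x_b$, a contradiction.
\end{proof}

We can now prove \ref{main}(4).

\begin{theorem}\label{rank3}
A poset ideal $P$ of rank at most $3$ is integral over $K$ if and only if it is a relaxation of a polymatroid representable over $K$.
\end{theorem}

\begin{proof}
One implication is \ref{relax}. Let $P$ be integral. Polymatroids of rank at most $2$ are representable over every infinite field, so we assume $r=3$.

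Call an index $i$ a point, a line or a plane according as $\rk\{i\}$ is $1$, $2$ or $3$. Points $i,j$ are parallel if $\rk\{i,j\}=1$. By a flat we mean a maximal subset of rank $2$. Every subset of rank $2$ lies in exactly one flat. If $b\in P$ is supported on a flat $L$ and $|b|=2$, then $\Omega_b=\Omega_L$, and $b+e_g\in P$ for all $g\notin L$.

Call two non-parallel points $i,j$ \emph{twins} if $U_i=U_j$. In that case \ref{three}, with $a=0$, gives $\Omega_{e_k}\ne U_i$ for every other index $k$. So $j$ is the only twin of $i$, and no other point is parallel to $i$. A point with a twin is called \emph{mobile}, and $L(i)$ denotes the flat containing $i$ and its twin. We need three consequences of \ref{three}.

\smallskip\noindent
(a) \emph{If $i,j$ are twins and a flat $L$ contains $i$ but not $j$, then $\rk(L\setminus\{i\})=1$.}

Otherwise take $e_h+e_k\in P$ supported on $L\setminus\{i\}$, possibly with $h=k$. Then $\Omega_{e_h+e_i}=\Omega_{e_h+e_j}=\Omega_{e_h+e_k}=\Omega_L$, while $e_h+e_k+e_j\in P$.

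\smallskip\noindent
(b) \emph{If $i,j$ are twins, $L(i)\ne\{i,j\}$, and $g$ is a point with $U_g\subseteq\Omega_{L(i)}$, then $g\in L(i)$.}

Otherwise take $k\in L(i)\setminus\{i,j\}$. Then $\Omega_{e_i+e_j}=\Omega_{e_i+e_g}=\Omega_{e_i+e_k}=\Omega_{L(i)}$, while $e_i+e_j+e_g\in P$.

\smallskip\noindent
(c) \emph{If $C$ consists of three non-mobile points, $e_C\in P$ and $\dim U_C=2$, then $U_h\not\subseteq U_C$ for all $h\notin C$.}

Otherwise write $C=\{i,j,k\}$ with $U_i\ne\Omega_{e_h}$. Then $\Omega_{e_i+e_j}=\Omega_{e_i+e_k}=\Omega_{e_i+e_h}=U_C$, while $e_C\in P$.

\smallskip
We define new subspaces $U'_i$ of $\Omega$, starting with the points. If $i$ is not mobile, put $U'_i=U_i$. If $i$ is mobile, let $U'_i$ be a general one-dimensional subspace of $\Omega_{L(i)}$ when $|L(i)|>2$, and of $\Omega$ when $|L(i)|=2$. Now $U'_i=U'_j$ exactly when $i$ and $j$ are parallel. By generality, for every point $g$ and every flat $L$,
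\begin{equation}\label{gen}
U'_g\subseteq\Omega_L\ \Longrightarrow\ U_g\subseteq\Omega_L .
\end{equation}

For the points $i$ of a flat $L$, the spaces $U'_i$ span a space of dimension at most $2$. This follows from (a) if $L$ contains a mobile point without its twin, and it is clear if $|L|=2$. In the remaining case they all lie in $\Omega_L$. Choose a general two-dimensional space $\Lambda_L$ containing them, and put $U'_h=\Lambda_L$ for every line $h\in L$. For planes put $U'_h=\Omega$. Then $\dim U'_S=\rk S$ whenever $\rk S\le2$.

Let $\cC$ be the set of triples $C$ of points with $e_C\in P$ and $\dim U'_C=2$. Suppose that $C\in\cC$ contains a mobile point $i$. By generality $|L(i)|>2$ and $U'_C=\Omega_{L(i)}$. Then \eqref{gen} and (b) give $C\subseteq L(i)$, which is absurd. So $C$ satisfies the hypotheses of (c), and $U'_C=U_C=\Omega_L$ for any flat $L$ containing two points of $C$. By (c) and \eqref{gen}, no point $g\notin C$ has $U'_g\subseteq U'_C$.

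Next let $L$ be a flat containing a line $h$. We claim that $U'_g\subseteq\Lambda_L$ implies $g\in L$. First let $g$ be a point. If $L$ does not contain two non-parallel points, the claim holds by generality. If it contains two such points $i,j$ and $g\notin L$, then $C=\{i,j,g\}\in\cC$ and $U_h=\Omega_L=U_C$, against (c). Now let $g$ be a line in a flat $L'\ne L$. By generality, $\Lambda_{L'}=\Lambda_L$ forces $L'$ to contain two non-parallel points. These lie in $L$ by the first case, a contradiction.

Finally suppose that $\rk S=3$ and $\dim U'_S\le2$. Then $S$ contains no plane and, by the claim, no line. So $S$ consists of points and contains some $C\in\cC$, whence $S=C$. Thus $\dim U'_S=\rk S$ for all $S\notin\cC$. It follows that $P$ is the union of $\{e_C:C\in\cC\}$ and the polymatroid represented by the $U'_i$. If $[m]\in\cC$, then $P=\{0,1\}^3$ is representable. Otherwise the $U'_i$ span $\Omega$ and the members of $\cC$ are circuit-hyperplanes.
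\end{proof}

In higher rank the same criterion holds under a combinatorial hypothesis. Call an independent set $C$ of a matroid \emph{loose} if $|C|\ge2$ and, for every base $B\supseteq C$ and every $k\notin B$, the circuit in $B\cup\{k\}$ either contains $C$ or is disjoint from $C$.

\begin{theorem}\label{loose}
Let $P$ be a matroid all of whose loose sets are bases. Then $P$ is integral over $K$ if and only if it is a relaxation of a matroid representable over $K$. If $P$ has no loose sets, then it is integral over $K$ if and only if it is representable over $K$.
\end{theorem}

\begin{proof}
Let $P$ be integral, and identify subsets with their indicator vectors. Let $P'\subseteq P$ be the matroid represented by the $U_i$, and let $\cC$ be the set of circuits of $P'$ that belong to $P$. We show that every $C\in\cC$ is loose. Note that $|C|\ge2$, since the $U_i$ are non-zero.

Fix $i\ne j$ in $C$. Suppose that $a+e_i+e_j\in P$ and $\Omega_{a+e_i}=\Omega_{a+e_j}$. This holds for $a=e_C-e_i-e_j$, since both spaces then equal $U_C$. Let $k\ne i,j$ be such that $a+e_k\in P$. By \ref{three}, the space $\Omega_{a+e_k}+\Omega_{a+e_i}$ has dimension $|a|+2$. It lies in both $\Omega_{a+e_k+e_i}$ and $\Omega_{a+e_k+e_j}$. Hence
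$$a+e_k+e_i\in P,\qquad a+e_k+e_j\in P,\qquad \Omega_{a+e_k+e_i}=\Omega_{a+e_k+e_j}.$$
Adding one element at a time, we see that the supposition holds for $a=e_B-e_i-e_j$, for every base $B\supseteq C$. So, for $k\notin B$, if $e_B-e_j+e_k\in P$ then also $e_B-e_i+e_k\in P$. Therefore $C$ is loose.

By hypothesis the members of $\cC$ are bases of $P$, so $P=P'\cup\{e_C:C\in\cC\}$. Suppose that $U_k\subseteq U_C$ with $C\in\cC$ and $k\notin C$. Fix $i\in C$. As $U_C$ is the direct sum of the $U_j$ with $j\in C\setminus\{i\}$, there is such a $j$ with $U_k\not\subseteq U_{C\setminus\{i,j\}}$. For $a=e_C-e_i-e_j$ the three spaces in \ref{three} all equal $U_C$, a contradiction. So either $[m]\in\cC$ and $P=\{0,1\}^m$ is representable, or $P'$ has rank $r$ and $\cC$ consists of circuit-hyperplanes. If there are no loose sets, then $P=P'$. The converse implications follow from \ref{relax}.
\end{proof}

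\begin{example}
A finite projective plane has no loose sets. Indeed, if $\{i,j,h\}$ is a base and $k$ is a third point on the line through $i$ and $h$, then the circuit $\{i,h,k\}$ contains $i$ but not $j$. So, for a prime $p$, the plane over $\mathbb F_p$ is integral over $K$ exactly when $K$ has characteristic $p$. By \ref{restr}, the direct sum of the planes over $\mathbb F_2$ and $\mathbb F_3$ is integral over no infinite field.
\end{example}

\begin{remark}
The bound on the rank in \ref{rank3} is sharp. Let $A$ be an ASL domain on the non-Pappus matroid $N$. The Segre product of $A$ and $K[y_0,y_1]$ is an ASL domain on $N\times\{0,1\}$, with generators $x_ay_j$. This matroid has rank $4$ and is not representable. It is not a non-trivial relaxation either. Its last element lies in every base and in no circuit, whereas a relaxed circuit-hyperplane is a base contained in a circuit.
\end{remark}

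\end{document}
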